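\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{de}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bV}{\overline{V}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}

\title[The logarithmic Minkowski problem]{The logarithmic Minkowski problem beyond essential subspace concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: 52A40.\\
\emph{Key Words}: Cone-volume measure, logarithmic Minkowski problem, essential subspace, polytope, order complex.}

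\begin{document}

\begin{abstract}
The essential subspace concentration condition of B\"or\"oczky, Heged\H{u}s and Zhu is shown to suffice in the logarithmic Minkowski problem for arbitrary measures. So does a weaker condition, which lets essential subspaces carry almost all of the mass. This contains the existence theorem of Chen, Li and Zhu. For discrete measures, a topological condition is given under which the origin is interior to the solution. Its simplest case is the theorem of B\"or\"oczky, Heged\H{u}s and Zhu.
\end{abstract}

\maketitle

\section{Introduction}

We work in Euclidean space $\R^n$, $n\ge2$, and call a compact convex set with interior points a \emph{convex body}. Let $h_K$ be the support function and $S_K$ the surface area measure of a convex body $K$ (see Schneider \cite{SCH}). If $K$ contains the origin, possibly on its boundary, then its \emph{cone-volume measure} is
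$$
V_K(\omega)=\frac1n\int_\omega h_K\,dS_K\qquad\text{for Borel }\omega\subset S^{n-1}.
$$
Its total mass is the volume $V(K)$. For a polytope, $V_K$ assigns to the outer unit normal of each facet the volume of the convex hull of that facet and the origin.

\medskip
\textbf{Logarithmic Minkowski problem:} Which finite Borel measures on $S^{n-1}$ are cone-volume measures of convex bodies?
\medskip

Let $\mu$ be a non-zero finite Borel measure on $S^{n-1}$. We write $|\mu|$ for its total mass, and $\mu(X)$ for $\mu(X\cap S^{n-1})$. A linear subspace $\xi$ is \emph{proper} if $0<\dim\xi<n$. We say that a proper subspace $\xi$ \emph{splits} $\mu$ if $\mu(\xi)=\frac{\dim\xi}{n}|\mu|$ and $\mu$ is concentrated on $\xi\cup\xi'$ for some subspace $\xi'$ complementary to $\xi$. The \emph{subspace concentration condition} asks that each proper subspace $\xi$ either split $\mu$ or satisfy
\begin{equation}\label{scc}
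\mu(\xi)<\frac{\dim\xi}{n}\,|\mu|.
\end{equation}
B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} proved that, among even measures, this condition characterizes the cone-volume measures of origin-symmetric bodies. Its sufficiency without symmetry was established in \cite{CLZ}.

\begin{theorem}[Chen, Li, Zhu]\label{thmCLZ}
A non-zero finite Borel measure on $S^{n-1}$ that satisfies the subspace concentration condition is the cone-volume measure of a convex body containing the origin.
\end{theorem}

For discrete measures, that is, measures of finite support, fewer subspaces matter. A proper subspace $\xi$ is \emph{essential} if $\xi\cap\supp\mu$ lies in no closed hemisphere of $\xi\cap S^{n-1}$; equivalently, if its positive hull is $\xi$. The \emph{essential subspace concentration condition} asks that each essential subspace either split $\mu$ or satisfy \eqref{scc}. The following result of \cite{BHZ} extends the work of Stancu \cite{ST} in the plane and of Zhu \cite{Z} on supports in general position.

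\begin{theorem}[B\"or\"oczky, Heged\H{u}s, Zhu]\label{thmBHZ}
Let $\mu$ be a discrete measure on $S^{n-1}$ whose support lies in no closed hemisphere. Under the essential subspace concentration condition, $\mu=V_P$ for a polytope $P$ with the origin in its interior.
\end{theorem}

To our knowledge, these are the most general sufficient conditions available; see the recent accounts in \cite{BH,LW}. Liu, Lu, Sun and Xiong \cite{LLSX} solved the problem for quadrilaterals, and B\"or\"oczky and Heged\H{u}s \cite{BHe} determined the possible masses of two antipodal points. Baumbach and Henk \cite{BH} showed that the cone-volume vectors belonging to given normals form a semialgebraic set; see also \cite{B}. The number of solutions is studied by Baumbach, Chen and Henk \cite{BCH}, who use a degree argument for normals in general position.

We show that it is enough to have \eqref{scc} in a single quotient of each essential subspace.

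\begin{de}
The measure $\mu$ satisfies the relative subspace concentration condition if each essential subspace $\xi$ either splits $\mu$ or contains a subspace $\zeta$, possibly $\{o\}$, such that
\begin{equation}\label{rel}
\mu(\xi\setminus\zeta)<\frac{\dim\xi-\dim\zeta}{n}\,|\mu|.
\end{equation}
\end{de}

Our main result is the following.

\begin{theorem}\label{main}
Every non-zero finite Borel measure on $S^{n-1}$ that satisfies the relative subspace concentration condition is the cone-volume measure of a convex body containing the origin. If the measure is discrete, then the body can be chosen to be a polytope.
\end{theorem}

The choice $\zeta=\{o\}$ shows that the essential subspace concentration condition suffices for all measures, with neither the discreteness nor the hemisphere assumption of Theorem~\ref{thmBHZ}. This case already contains Theorem~\ref{thmCLZ}, which is not used in the proof. The origin must be allowed on the boundary: it always lies there if $\mu$ is concentrated on a closed hemisphere.

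Other choices of $\zeta$ give more, for discrete measures as well. Suppose, for instance, that $\mu(\{u\})>\frac{n-1}{n}|\mu|$ and $-u\notin\supp\mu$. Every essential subspace through $u$ violates \eqref{scc}, but satisfies \eqref{rel} with $\zeta=\R u$. The other subspaces have mass less than $|\mu|/n$, so $\mu$ is a cone-volume measure.

Theorem~\ref{main} also leads to the exact range of validity of Zhu's theorem \cite{Z}.

\begin{corollary}\label{cor}
Let $\Omega\subset S^{n-1}$ be closed and non-empty. All finite Borel measures with support $\Omega$ are cone-volume measures if and only if the origin is not a convex combination of $n$ or fewer points of $\Omega$.
\end{corollary}

Our second theorem keeps the full conclusion of Theorem~\ref{thmBHZ}. For a discrete measure $\mu$, let $\Delta(\mu)$ be the finite simplicial complex whose vertices are the essential subspaces $\xi$ with $\mu(\xi)>\frac{\dim\xi}{n}|\mu|$, and whose simplices are the chains of such subspaces under inclusion. The empty complex counts as not contractible.

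\begin{theorem}\label{interior}
Let $\mu$ be a discrete measure on $S^{n-1}$ whose support lies in no closed hemisphere, and suppose that every essential subspace $\xi$ with $\mu(\xi)=\frac{\dim\xi}{n}|\mu|$ splits $\mu$. If $\Delta(\mu)$ is not contractible, then $\mu=V_P$ for a polytope $P$ with the origin in its interior.
\end{theorem}

Theorem~\ref{thmBHZ} is exactly the case $\Delta(\mu)=\emptyset$. For a different case, let $n\ge3$, let $\supp\mu$ consist of $-e_n$ and the vectors $(e_n\pm e_i)/\sqrt2$, $i<n$, and let $\mu(\{-e_n\})>\frac{n-1}n|\mu|$. The essential subspaces are $\lin\{e_n,e_i:i\in J\}$ for $\emptyset\ne J\subsetneq\{1,\dots,n-1\}$. All of them violate \eqref{scc}, and $\Delta(\mu)$ is a sphere of dimension $n-3$.

These conditions are not necessary (see \cite[Example 6.1]{BHZ}), and we do not obtain a characterization of all cone-volume measures. In Section~\ref{secsharp} we show that for $n\le3$ the hypothesis on $\Delta(\mu)$ cannot be weakened, whatever the support. We also show that for $n\geq3$ the weights and the combinatorial type of the support do not determine whether the conclusion of Theorem~\ref{interior} holds.

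\section{Preliminaries}

This section fixes notation and records some standard facts, for which we refer to \cite{SCH}. We write $o$ for the origin, $B^n$ for the unit ball, $e_1,\dots,e_n$ for the standard basis, $\lin$ and $\pos$ for the linear and positive hulls, and $t_+=\max\{t,0\}$. Convergence of measures is weak convergence. The letter $c$ denotes positive constants that may change from line to line.

It is convenient to normalize $|\mu|=n$ and to use $\bV_K=nV_K/V(K)$. This measure is continuous in $K$ and is unchanged by dilations of $K$. For $A\in GL(n)$, let $\langle A\rangle u=Au/|Au|$, and let $A\mu$ be the image of $\mu$ under $\langle A\rangle$. Then
\begin{equation}\label{linear}
\bV_{A^{-T}K}=A\bV_K .
\end{equation}
Thus the hypotheses and conclusions of our theorems are invariant under $GL(n)$. If $K_1\subset\xi$ and $K_2\subset\xi^\perp$ are convex bodies in these subspaces and contain $o$, then
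\begin{equation}\label{product}
\bV_{K_1+K_2}=\bV_{K_1}+\bV_{K_2},
\end{equation}
where the terms on the right have masses $\dim\xi$ and $n-\dim\xi$. Both formulas are clear for polytopes and follow in general by approximation. In dimension one, $\bV_{[-a,b]}=(a\delta_{-1}+b\delta_1)/(a+b)$, and our existence statements are trivial.

Suppose that $\xi$ splits $\mu$. By \eqref{linear}, we may assume that $\xi'=\xi^\perp$. A subspace $\zeta\subsetneq\xi$ that is essential for the restriction $\mu|_\xi$ is essential for $\mu$. If $\zeta$ splits $\mu$ with complement $\zeta'$, then it splits $\mu|_\xi$ with complement $\zeta'\cap\xi$. Hence the relative subspace concentration condition and the splitting hypothesis of Theorem~\ref{interior} both pass to $\mu|_\xi$ and $\mu|_{\xi^\perp}$.

The \emph{excess} of a subspace is
$$
\ex(\xi)=\mu(\xi)-\dim\xi .
$$
The measure of the $\tau$-neighborhood of $\xi$ decreases to $\mu(\xi)$ as $\tau\to0$. Therefore the excess is upper semicontinuous on each Grassmannian, and attains its maximum.

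Let $w_K(u)=h_K(u)+h_K(-u)$ be the width, $d(K)=\max_{S^{n-1}} w_K$ the diameter, and
$$
\theta(K)=d(K)\big/\min_{S^{n-1}}w_K .
$$
The centroid $c_K$ satisfies Minkowski's inequality
\begin{equation}\label{centroid}
h_K(u)-c_K\cdot u\ge\frac{w_K(u)}{n+1}.
\end{equation}
For $|\mu|=n$, define
$$
\Psi_\mu(K)=\int_{S^{n-1}}\log w_K\,d\mu-\log V(K).
$$
This is invariant under homotheties and jointly continuous in $\mu$ and $K$. Since $V(K)\le d(K)^n$,
\begin{equation}\label{trivial}
\Psi_\mu(K)\ge-n\log\theta(K).
\end{equation}
By John's theorem, some translate of $K$ lies between $AB^n$ and $nAB^n$ for a positive definite matrix $A$, which we call a \emph{John matrix} of $K$. Then $2|Au|\le w_K(u)\le2n|Au|$, the ratio of the extreme eigenvalues of $A$ is within a factor $n$ of $\theta(K)$, and $|\Psi_\mu(K)-\Psi_\mu(AB^n)|\le n\log n$.

The bodies with $o\in K$, $d(K)=1$ and $\theta(K)\le R$ form a compact family, by the Blaschke selection theorem. Consequently
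$$
\mathcal V_R=\{\bV_K:\ o\in K,\ \theta(K)\le R\}
$$
is closed, and $\Psi_\nu\to\Psi_\mu$ uniformly on $\{\theta\le R\}$ as $\nu\to\mu$. We also note that for any finite $W\subset S^{n-1}$, a measure $\mu$ of mass $n$ is a limit of discrete measures $\nu$ of mass $n$ with
\begin{equation}\label{approx}
W\subset\supp\nu\subset W\cup\supp\mu .
\end{equation}

The next lemma is a version of the basic estimate in \cite{BLYZ}.

\begin{lemma}\label{entropy}
Suppose $\eta\in\R$, and $\sigma$ is a finite Borel measure on $S^{n-1}$ with $\sigma(\xi)<\dim\xi-\eta$ for all proper subspaces $\xi$. Then there is a constant $c$ such that every convex body $K$ of diameter $1$ satisfies
$$
\int_{S^{n-1}}\log w_K\,d\sigma-\log V(K)\ge\eta\log\theta(K)-c .
$$
\end{lemma}

\begin{proof}
By compactness of the Grassmannians, there is $\tau\in(0,1)$ such that $\sigma\{u:\dist(u,\xi)\le\tau\}\le\dim\xi-\eta$ for all proper $\xi$. Let $A$ be positive definite with eigenvalues $a_1\le\dots\le a_n=1$, and let $X_k$ be spanned by the first $k$ eigenvectors. If $k$ is the least index with $\dist(u,X_k)\le\tau$, then $|Au|\ge\tau a_k$. Hence
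$$
\log|Au|\ge\log\tau-\sum_{k=1}^{n-1}\mathbf 1_{\{\dist(u,X_k)\le\tau\}}\log\frac{a_{k+1}}{a_k}.
$$
Since $-\log\det A=\sum_{k<n}k\log(a_{k+1}/a_k)$, integration gives
$$
\int\log|Au|\,d\sigma-\log\det A\ge|\sigma|\log\tau+\eta\log\frac{a_n}{a_1}.
$$
The lemma now follows from John's theorem.
\end{proof}

\section{A gradient flow related to the logarithmic Minkowski problem}\label{secflow}

The solutions in \cite{Z,BHZ} are global minimizers of a functional of the type used by Chou and Wang \cite{CW}. Under our hypotheses that functional may be unbounded below, so we follow a gradient flow from a suitable initial point instead. Flows of polygons were applied to this problem by Stancu \cite{ST}.

Let $\nu=\sum_{i=1}^N\gamma_i\delta_{u_i}$, where the $u_i\in S^{n-1}$ are distinct, $\gamma_i>0$ and $\sum\gamma_i=n$. Let $C$ be either $\R^n$ or one of the cones
$$
C_\kappa=\{x\in\R^n:\ |x\cdot e_k|\le\kappa\,x\cdot e_n\text{ for }k<n\},\qquad\kappa>0 .
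$$
For $h\in(0,\infty)^N$, put
$$
P(h)=\{x\in C:\ x\cdot u_i\le h_i\text{ for }i=1,\dots,N\}.
$$
We assume that these sets are bounded. Each is then an $n$-dimensional polytope that agrees with $C$ near $o$.

Let $S_i(h)$ be the $(n-1)$-volume of $P(h)\cap\{x\cdot u_i=h_i\}$. This function is locally Lipschitz. Indeed, a constraint parallel to the hyperplane $\{x\cdot u_i=h_i\}$ holds on it either for all $h$ or for none, and a change of $h$ by $\delta$ moves each other constraint within the hyperplane by $O(\delta)$. By Fubini's theorem, $\partial V(P(h))/\partial h_i=S_i(h)$. Facets in $\partial C$ carry no cone volume, so
$$
\bV_{P(h)}=\sum_{i=1}^Nv_i(h)\delta_{u_i},\qquad v_i(h)=\frac{h_iS_i(h)}{V(P(h))}\in[0,n].
$$
Define
$$
F(h)=\sum_{i=1}^N\gamma_i\log h_i-\log V(P(h)),\qquad \beta(h)=\sum_{i=1}^N\frac{\gamma_i}{h_i}\,u_i .
$$
Note that $F$ is invariant under dilations of $h$. We call $h$ \emph{centered} if $\beta(h)\cdot x\ge0$ for all $x\in C$. For $C=\R^n$ this means $\beta(h)=o$.

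The system
\begin{equation}\label{flow}
\frac{d}{dt}\log h_i=\frac{v_i(h)}{\gamma_i}-1,\qquad i=1,\dots,N,
\end{equation}
has a bounded and locally Lipschitz right-hand side. Its trajectories therefore exist for all $t\geq0$ and depend continuously on the initial point.

\begin{lemma}\label{monotone}
Along every trajectory of \eqref{flow},
\begin{equation}\label{decay}
\frac{dF}{dt}=-\sum_{i=1}^N\frac{(v_i-\gamma_i)^2}{\gamma_i}.
\end{equation}
If $C=\R^n$, then $\exp(-t)\beta$ is constant. If $C=C_\kappa$, then $\exp(-t)\beta\cdot x$ is strictly decreasing for each $x\in C\setminus\{o\}$.
\end{lemma}

\begin{proof}
We have $\partial F/\partial\log h_i=\gamma_i-v_i$, which gives \eqref{decay}. Moreover,
$$
\frac{d\beta}{dt}=\beta-\frac1{V(P(h))}\sum_{i=1}^NS_iu_i .
$$
The area-weighted outer normals of a polytope sum to $o$. If $C=\R^n$, the last sum thus vanishes. If $C=C_\kappa$, it is a combination of all the inner facet normals of $C$ with positive coefficients. Its inner product with each $x\in C\setminus\{o\}$ is then positive.
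\end{proof}

If $x\cdot u_i<h_i$ for all $i$, then the concavity of the logarithm yields
\begin{equation}\label{concave}
F(h)\ge\sum_{i=1}^N\gamma_i\log(h_i-x\cdot u_i)-\log V(P(h))+\beta(h)\cdot x .
\end{equation}

\begin{lemma}\label{trap}
Suppose $M$ and $R$ are numbers such that
\begin{equation}\label{barrier}
\Psi_\nu(P(h))>M+n\log(n+1)\qquad\text{whenever }\theta(P(h))=R .
\end{equation}
Let $h(t)$ be a trajectory with $F(h(0))\le M$ and $\theta(P(h(0)))<R$. If $h(t)$ is centered for $0\le t\le T$, then $\theta(P(h(T)))<R$. If $h(t)$ is centered for all $t\ge0$, then $\nu\in\mathcal V_R$.
\end{lemma}

\begin{proof}
For centered $h$, take $x=c_{P(h)}\in C$ in \eqref{concave}. By \eqref{centroid},
\begin{equation}\label{FPsi}
F(h)\ge\Psi_\nu(P(h))-n\log(n+1).
\end{equation}
As $F(h(t))\le M$, the continuous function $\theta(P(h(t)))$ cannot reach $R$ while $h(t)$ is centered. If $h(t)$ is always centered, then $F(h(t))$ is bounded below by \eqref{FPsi} and \eqref{trivial}. By \eqref{decay}, there are times $t_j$ with $\bV_{P(h(t_j))}\to\nu$. It remains to recall that $\mathcal V_R$ is closed.
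\end{proof}

For $C=\R^n$, centered trajectories are easy to find (compare \cite[Section 3]{BHZ}). Given $b\in(0,\infty)^N$, the function $x\mapsto\sum\gamma_i\log(b_i-x\cdot u_i)$ has a negative definite Hessian in the interior of $P(b)$, and tends to $-\infty$ at the boundary. It has a unique maximum point $x(b)$, which is continuous in $b$. The vector $b^*$ defined by
\begin{equation}\label{star}
b_i^*=b_i-x(b)\cdot u_i
\end{equation}
is centered, and $P(b^*)=P(b)-x(b)$. By Lemma~\ref{monotone}, its trajectory stays centered.

\section{Existence of a solution when no subspace has positive excess}

In this section we assume that $|\mu|=n$ and
\begin{equation}\label{semi}
\mu(\xi)\le\dim\xi\ \text{ for all subspaces $\xi$, with strict inequality if $\xi$ is essential.}
\end{equation}
For a finite support, the proof in \cite{BHZ} shows that all the subspaces along which a sequence of polytopes collapses are essential. For an infinite support, we can claim this only for the smallest of them. To compensate, we admit $2n$ further normals, and find a barrier at one suitable value of $\theta$.

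\begin{lemma}\label{wall}
Suppose $\mu$ satisfies \eqref{semi}. Then there are an origin-symmetric parallelotope $Q$, with set of outer unit normals $W$, and a number $R>\theta(Q)$ with the following property. If $K$ is a polytope with normals in $W\cup\supp\mu$ and $\theta(K)=R$, then
$$
\Psi_\mu(K)\ge\Psi_\mu(Q)+n\log(n+1)+1 .
$$
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the family of proper subspaces of excess zero. It is finite. Otherwise, there are $\xi_j\in\mathcal T$ converging to a subspace $\xi$ of the same dimension, with $\xi_j\ne\xi$. By \eqref{semi},
$$
\mu(\xi_j\setminus\xi)\ge\dim\xi_j-\dim(\xi_j\cap\xi)\ge1 .
$$
This is impossible, because $\mu\{u:0<\dist(u,\xi)\le\tau\}\to0$ as $\tau\to0$.

\emph{Step 1: the candidates.} For $T\ge1$, let $m(T)=\inf\{\Psi_\mu(K):\theta(K)\le T\}$. This function is non-increasing. Lemma~\ref{entropy} applies with every $\eta<0$, so $m(T)/\log T\to0$ as $T\to\infty$. Hence for each integer $j\ge2$ there is $T_j\geq1$ with
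\begin{equation}\label{plateau}
m(j^2T_j)\ge m(T_j)-1,
\end{equation}
since otherwise $m(j^{2k})\le m(1)-k$ for all $k$. In the rest of the proof, constants do not depend on $j$.

Let $G_j$ be a John matrix of a body with $\theta\le T_j$ and $\Psi_\mu\le m(T_j)+1$. Choose an orthonormal basis $f_1,\dots,f_n$, depending on $j$, such that $\dist(f_k,G_j\xi)\ge c$ for all $k$ and all $\xi\in\mathcal T$. As $\mathcal T$ is finite, a random basis has this property with positive probability when $c$ is small. Let $Q_j=G_j\sum_k[-f_k,f_k]$. Then
$$
\theta(Q_j)\le n^2T_j,\qquad\Psi_\mu(Q_j)\le m(T_j)+1+2n\log n .
$$
The normals of $Q_j$ form the set $W_j=\{\pm\langle G_j^{-1}\rangle f_k\}$. Since $\|G_j\|\,\|G_j^{-1}\|\le nT_j$,
\begin{equation}\label{generic}
\dist(z,\xi)\ge c/T_j\qquad\text{for }z\in W_j,\ \xi\in\mathcal T .
\end{equation}

We claim that $Q=Q_j$ and $R=jT_j$ work for some $j>n^2$. If not, there are polytopes $K_j$ with normals in $W_j\cup\supp\mu$ such that
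\begin{equation}\label{bad}
\theta(K_j)=jT_j,\qquad\Psi_\mu(K_j)\le m(T_j)+c .
\end{equation}
Let $A_j$ be a John matrix of $K_j$, with eigenvalues $a_{j,1}\le\dots\le a_{j,n}$. Pass to a subsequence along which the corresponding orthonormal eigenbases converge, the ratios $a_{j,k+1}/a_{j,k}$ converge in $[1,\infty]$, and $A_j\mu$ converges to a measure $\bar\mu$. Call $k$ a \emph{gap} if $a_{j,k+1}/a_{j,k}\to\infty$. There is a gap, because $a_{j,n}/a_{j,1}\ge jT_j/n$.

\emph{Step 2: the limit measure.} Fix a positive definite matrix $D$. For large $j$ we have $\theta(A_jDB^n)\le j^2T_j$. By \eqref{plateau} and \eqref{bad},
$$
\int\log|Du|\,d(A_j\mu)-\log\det D=\Psi_\mu(A_jDB^n)-\Psi_\mu(A_jB^n)\ge-c,
$$
where $c$ is independent of $D$. The same bound then holds with $\bar\mu$ in place of $A_j\mu$. Let $D$ be multiplication by $t\in(0,1)$ on a subspace $\xi$ and the identity on $\xi^\perp$. We get $(\bar\mu(\xi)-\dim\xi)\log t\ge-c$. Letting $t\to0$ gives
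\begin{equation}\label{semibar}
\bar\mu(\xi)\le\dim\xi\qquad\text{for every subspace }\xi .
\end{equation}

Let $k$ be a gap, let $X_j$ be spanned by the first $k$ eigenvectors of $A_j$, and let $X=\lim X_j$. If $u\notin X$, then the distance from $\langle A_j\rangle u$ to $X^\perp$ tends to $0$. Thus $n-\mu(X)\le\bar\mu(X^\perp)\le n-k$. Together with \eqref{semi}, this shows that $X\in\mathcal T$.

\emph{Step 3: the largest gap.} Let $k$ be the largest gap. We may assume that the subspaces $A_jX$ converge to some $X'$. Then $\bar\mu$ is concentrated on $X'\cup X^\perp$, so $X'+X^\perp=\R^n$ by \eqref{semibar}. Counting dimensions, we see that the sum is direct. Hence, for large $j$,
$$
|p+q|\ge c|q|\qquad\text{for }p\in A_jX,\ q\in X_j^\perp .
$$
For large $j$, any $z\in W_j$ can be written as $x+y$ with $x\in X$ and $y\in X_j^\perp$. Here $|y|\ge c/T_j$ by \eqref{generic}. Since $A_jy\in X_j^\perp$ and $a_{j,k+1}\ge ca_{j,n}$,
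$$
w_{K_j}(z)\ge|A_jz|\ge c|A_jy|\ge c\,a_{j,n}/T_j\ge c\,j\,a_{j,1}.
$$
A facet of $K_j$ with normal $z$ has area at most $nV(K_j)/w_{K_j}(z)$. Therefore the measures $\sigma_j=a_{j,1}S_{K_j}/V(K_j)$ satisfy
\begin{equation}\label{negligible}
\sigma_j(W_j)\to0 .
\end{equation}

\emph{Step 4: the smallest gap.} Now let $X$ belong to the smallest gap. The matrices $a_{j,1}A_j^{-1}$ converge to a matrix with kernel $X^\perp$. For a unit vector $x$, the integral $\int|x\cdot u|\,dS_{K_j}$ is twice the area of the projection of $K_j$ to $x^\perp$. The projection of $A_jB^n$ has area $V_{n-1}(B^{n-1})\det A_j\,|A_j^{-1}x|$. So the ratio of $\int|x\cdot u|\,d\sigma_j$ to $a_{j,1}|A_j^{-1}x|$ lies between two positive constants.

It follows that a subsequence of $\sigma_j$ converges to a finite measure $\sigma$, and that $\int|x\cdot u|\,d\sigma=0$ if and only if $x\in X^\perp$. By this and \eqref{negligible}, $\supp\sigma\subset X\cap\supp\mu$. Also $\int u\,d\sigma=o$, since this holds for each $\sigma_j$. Hence for every $x\in X\setminus\{o\}$ the function $u\mapsto x\cdot u$ takes both signs on $X\cap\supp\mu$. Thus $X$ is essential. As $X\in\mathcal T$, this contradicts \eqref{semi}.
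\end{proof}

\begin{lemma}\label{semistable}
If $\mu$ satisfies \eqref{semi}, then $\mu=\bV_K$ for a convex body $K$ containing the origin.
\end{lemma}

\begin{proof}
Take $Q$, $W$ and $R$ from Lemma~\ref{wall}. Let $\nu$ be a discrete measure as in \eqref{approx}, so close to $\mu$ that $|\Psi_\nu-\Psi_\mu|<\frac12$ on $\{\theta\le R\}$. We apply Section~\ref{secflow} with $C=\R^n$. Condition \eqref{barrier} holds with $M=\Psi_\nu(Q)$.

Let $b_i=h_Q(u_i)$. Then $P(b^*)$ is a translate of $Q$ and $b_i^*\le w_Q(u_i)$, so $F(b^*)\le M$. The trajectory of $b^*$ stays centered, and Lemma~\ref{trap} gives $\nu\in\mathcal V_R$. Letting $\nu\to\mu$, we obtain $\mu\in\mathcal V_R$.
\end{proof}

\section{Existence of a solution in the general case}

We turn to measures for which some subspace has positive excess. The plan is to move such a measure by linear maps until it is close to a measure on a hemisphere with little mass on the equator. We then find a solution inside a narrow cone around the pole.

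For a finite Borel measure $\mu$ of any total mass, call a subspace $\xi\ne\{o\}$ \emph{heavy} if $\ex(\zeta)\le\ex(\xi)$ for all subspaces $\zeta\subset\xi$. Call $\mu$ \emph{light} if $\ex(\xi)<0$ for all $\xi\ne\{o\}$. The whole space is allowed as $\xi$ in both definitions. If $|\mu|=n$, then the relative subspace concentration condition says precisely that every heavy essential subspace splits $\mu$.

A \emph{pair} $(\mu,\Omega)$ consists of a finite Borel measure and a closed set with $\supp\mu\subset\Omega\subset S^{n-1}$. It \emph{degenerates} to the pair $(\mu',\Omega')$ if there are $A_j\in GL(n)$ such that $A_j\mu\to\mu'$ and each neighborhood of $\Omega'$ contains $\langle A_j\rangle\Omega$ for large $j$. This relation is transitive, because every $\langle A\rangle$ is a homeomorphism of the sphere. We write $[\Omega]=\{o\}\cup\{tu:t>0,\ u\in\Omega\}$.

\begin{lemma}\label{stretch}
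Let $(\mu,\Omega)$ be a pair and $\xi$ a subspace. Let $\lambda$ be the image of $\mu|_{S^{n-1}\setminus\xi}$ under orthogonal projection to $\xi^\perp$ followed by normalization. Then $(\mu,\Omega)$ degenerates to
$$
\big(\mu|_\xi+\lambda,\ S^{n-1}\cap([\Omega\cap\xi]+\xi^\perp)\big).
$$
If $\xi=z^\perp$ for a unit vector $z$ with $z\cdot u\ge0$ on $\Omega$, then the summand $\xi^\perp$ may be replaced by the ray $\pos\{z\}$.
\end{lemma}

\begin{proof}
Let $A_j(x+y)=x+jy$ for $x\in\xi$ and $y\in\xi^\perp$. Dominated convergence gives $A_j\mu\to\mu|_\xi+\lambda$. Suppose that $u_j\in\Omega$, and that along a subsequence $u_j\to u$ and $\langle A_j\rangle u_j\to p$. If $p\notin\xi^\perp$, then $|A_ju_j|$ is bounded. Hence $u\in\Omega\cap\xi$, and the projection of $p$ to $\xi$ is a positive multiple of $u$. This proves the first statement. In the second, $A_j$ preserves the half-space $\{x:z\cdot x\ge0\}$.
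\end{proof}

The next proof begins with a subspace of maximal excess, as in the construction of Harder--Narasimhan filtrations.

\begin{lemma}\label{degenerate}
Suppose $(\mu,\Omega)$ is a pair such that
\begin{equation}\label{noheavy}
\pos(\Omega\cap\xi)\ne\xi\qquad\text{for every heavy subspace }\xi .
\end{equation}
Then it degenerates to a pair $(\bar\mu,\bar\Omega)$ for which there is a vector $e$, possibly $o$, such that $e\cdot u\ge0$ on $\bar\Omega$ and $\bar\mu|_{e^\perp}$ is light.
\end{lemma}

\begin{proof}
We use induction on the dimension $n\geq0$. If $\mu$ is light, which includes the case $n=0$, we keep the pair and take $e=o$.

Otherwise, let $H$ have the largest dimension among the subspaces of maximal excess. Then $H\ne\{o\}$, and $H$ is heavy. Let $(\mu_1,\Omega_1)$, where $\mu_1=\mu|_H+\lambda$, be the pair given by Lemma~\ref{stretch} for $H$. By the choice of $H$, each non-zero subspace $\zeta\subset H^\perp$ satisfies
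$$
\lambda(\zeta)=\mu(H+\zeta)-\mu(H)<\dim\zeta .
$$
If $\xi\not\subset H$, then $\dim\xi-\dim(\xi\cap H)$ is positive and at least $\dim(\xi\cap H^\perp)$. Hence
$$
\mu_1(\xi)-\mu_1(\xi\cap H)=\lambda(\xi\cap H^\perp)<\dim\xi-\dim(\xi\cap H).
$$
So all heavy subspaces of $\mu_1$ lie in $H$. Since $\mu_1|_H=\mu|_H$ and $\Omega_1\cap H=\Omega\cap H$, the pair $(\mu_1,\Omega_1)$ satisfies \eqref{noheavy}.

By \eqref{noheavy}, there is a unit vector $z\in H$ with $z\cdot u\ge0$ on $\Omega\cap H$, and hence on all of $\Omega_1$. Put $\mu'=\mu_1|_{z^\perp}$ and $\Omega'=\Omega_1\cap z^\perp$. By Lemma~\ref{stretch}, $(\mu_1,\Omega_1)$ degenerates to
\begin{equation}\label{second}
\big(\mu'+s\delta_z,\ S^{n-1}\cap([\Omega']+\pos\{z\})\big)
\end{equation}
for some $s\ge0$. The pair $(\mu',\Omega')$ satisfies \eqref{noheavy} in $z^\perp$. The induction hypothesis provides a pair $(\bar\mu',\bar\Omega')$ and a vector $e'$ in $z^\perp$. Extend the corresponding linear maps of $z^\perp$ to $\R^n$ by fixing $z$. They make \eqref{second} degenerate to
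$$
(\bar\mu,\bar\Omega)=\big(\bar\mu'+s\delta_z,\ S^{n-1}\cap([\bar\Omega']+\pos\{z\})\big).
$$
Let $e=e'+z$. Then $e\cdot u\ge0$ on $\bar\Omega$, and $\bar\mu|_{e^\perp}=\bar\mu'|_{e'^\perp}$ is light.
\end{proof}

In the following lemma, a centered trajectory is found by the retraction method of Wa\.zewski \cite{W}.

\begin{lemma}\label{hemisphere}
Let $e\in S^{n-1}$. Suppose $\bar\mu$ has mass $n$, is concentrated on $\{u\cdot e\ge0\}$, and has a light restriction to $e^\perp$. Then there are $\varepsilon>0$, $R>1$ and an open neighborhood $\mathcal U$ of $\bar\mu$ among the measures of mass $n$, such that every $\mu\in\mathcal U$ with support in $\{u\cdot e\ge-\varepsilon\}$ belongs to $\mathcal V_R$.
\end{lemma}

\begin{proof}
We may assume that $e=e_n$.

\emph{Step 1: the cone and the constants.} By upper semicontinuity, there is $\eta\in(0,\frac12)$ with $\bar\mu(\xi\cap e^\perp)\le\dim\xi-2\eta$ for all $\xi\ne\{o\}$. Choose $\delta\in(0,1)$ with $\bar\mu\{0<u\cdot e<\delta\}<\eta$. The restriction of $\bar\mu$ to $\{u\cdot e<\delta\}$ satisfies the hypothesis of Lemma~\ref{entropy}.

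Let $C=C_\kappa$, with $\kappa$ so small that all unit vectors in $C$ are within distance $\delta/2$ of $e$. If $o\in K\subset C$ and $d(K)=1$, then $K$ has a point of norm at least $\frac12$. Thus $w_K(u)\ge\delta/4$ whenever $u\cdot e\ge\delta$. Combining this with Lemma~\ref{entropy}, we obtain
\begin{equation}\label{coercive}
\Psi_{\bar\mu}(K)\ge\eta\log\theta(K)-c\qquad\text{if }o\in K\subset C .
\end{equation}

Let $Q=[-1,1]^n$ and $D=Q\cap e^\perp$, and put $K_y=C\cap(Q-y)$ for $y\in D$. Each $K_y$ lies in $2Q$, and contains the part of $C\cap Q$ in one of the upper orthants. So $\inf_yV(K_y)>0$ and $\sup_y\theta(K_y)<\infty$. Set
$$
M=n\log(2\sqrt n)-\log\inf_{y\in D}V(K_y).
$$
By \eqref{coercive}, we can fix $R>\sup_y\theta(K_y)$ such that $\nu=\bar\mu$ satisfies
\begin{equation}\label{U1}
\Psi_\nu(K)>M+n\log(n+1)\qquad\text{if }o\in K\subset C\text{ and }\theta(K)=R .
\end{equation}
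Let $\rho=1/(2(n+1)R)$. Since $\bar\mu(e^\perp)<n$, we can fix $\tau\ge1$ such that $\nu=\bar\mu$ also satisfies
\begin{equation}\label{U2}
\int\log\big(\rho+\tau(u\cdot e)_+\big)\,d\nu>M .
\end{equation}
Let $\varepsilon=\rho/\tau$, and let $\mathcal U$ be the set of measures $\nu$ of mass $n$ that satisfy \eqref{U1} and \eqref{U2}. It is open, because the bodies in \eqref{U1} form a compact family up to dilation.

As $\mathcal V_R$ is closed, \eqref{approx} shows that it suffices to treat a discrete $\nu\in\mathcal U$ whose support lies in $\{u\cdot e\ge-\varepsilon\}$ and contains $\pm e_1,\dots,\pm e_{n-1},e_n$. We apply Section~\ref{secflow} to $\nu$ and $C$. The sets $P(h)$ are bounded, and \eqref{barrier} holds by \eqref{U1}.

\emph{Step 2: an excluded ray.} We claim that
\begin{equation}\label{ray}
\beta(h)\notin\{-se:s\ge0\}\qquad\text{if }F(h)\le M\text{ and }\theta(P(h))\le R .
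\end{equation}
Suppose that $\beta(h)=-se$ with $s\ge0$. After a dilation, $d(P(h))=1$. The point $x=c_{P(h)}-\tau e$ has $x\cdot e\le0$, so $\beta(h)\cdot x\ge0$. By \eqref{centroid},
$$
h_i-x\cdot u_i\ge2\rho+\tau\,u_i\cdot e\ge\rho+\tau(u_i\cdot e)_+ .
$$
Since $V(P(h))\le1$, \eqref{concave} and \eqref{U2} give $F(h)>M$. This proves \eqref{ray}.

\emph{Step 3: a centered trajectory.} For $y$ in the relative interior $D^\circ$ of $D$, let $h^y(t)$ be the trajectory with
$$
h^y_i(0)=h_Q(u_i)-y\cdot u_i\in(0,2\sqrt n\,].
$$
Then $P(h^y(0))=K_y$ and $F(h^y(0))\le M$. By Lemma~\ref{trap}, it is enough to show that one of these trajectories is centered for all $t\geq0$. Suppose that none is.

The function
$$
g(t,y)=\min_{x\in C\cap S^{n-1}}\exp(-t)\,\beta(h^y(t))\cdot x
$$
is continuous, and $h^y(t)$ is centered exactly when $g(t,y)\geq0$. By Lemma~\ref{monotone}, $g$ is strictly decreasing in $t$, and by assumption it is eventually negative. Therefore
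$$
t(y)=\min\{t\ge0:\ g(t,y)\le0\}\qquad\text{and}\qquad p(y)=\beta\big(h^y(t(y))\big)
$$
are continuous on $D^\circ$. Either $t(y)=0$, or $h^y$ is centered on $[0,t(y)]$. In both cases $\theta(P(h^y(t(y))))<R$, by the choice of $R$ or by Lemma~\ref{trap}. So \eqref{ray} shows that $p(y)$ is not a non-positive multiple of $e$. It is not a positive multiple either, since $g(t(y),y)\le0$. Hence the projection of $p(y)$ to $e^\perp$ never vanishes.

On the other hand, $y\pm e\in Q$ implies $h_i^y(0)\ge|u_i\cdot e|$, so $|\beta(h^y(0))\cdot e|\le n$. Since $\pm e_1,\dots,\pm e_{n-1}\in\supp\nu$,
$$
\beta(h^y(0))\cdot y=\sum_{i=1}^N\gamma_i\frac{h_Q(u_i)}{h^y_i(0)}-n\to\infty
$$
uniformly as $y$ approaches the relative boundary of $D$. Take $r<1$ close to $1$, and let $y$ lie on the relative boundary of $rD$. Then $\beta(h^y(0))\cdot(e-\kappa y)<0$, while $e-\kappa y\in C$. Thus $t(y)=0$ and $p(y)\cdot y>0$. On the boundary of $rD$, the projection of $p$ to $e^\perp$ is therefore linearly homotopic to the identity through maps without zeros. By Brouwer's theorem it has a zero in $rD$, a contradiction.
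\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $|\mu|=n$. We use induction on $n$, the case $n=1$ being trivial. If some subspace splits $\mu$, then both restrictions satisfy the relative subspace concentration condition, and the induction hypothesis and \eqref{product} finish the proof. So we may assume that no essential subspace is heavy.

Suppose that no subspace has positive excess. Then every proper subspace of excess zero is heavy, and hence not essential. Thus \eqref{semi} holds, and Lemma~\ref{semistable} applies.

Suppose that some subspace has positive excess. Then $\R^n$, whose excess is zero, is not heavy. So the pair $(\mu,\supp\mu)$ satisfies \eqref{noheavy}. Let $\bar\mu$ and $e$ be given by Lemma~\ref{degenerate}. A measure of mass $n$ is not light, so $e\ne o$, and we may take $|e|=1$. Let $\varepsilon$, $R$ and $\mathcal U$ be given by Lemma~\ref{hemisphere}. By the definition of degeneration, there is $A\in GL(n)$ such that $A\mu\in\mathcal U$ and $\supp A\mu\subset\{u\cdot e>-\varepsilon\}$. Then $A\mu\in\mathcal V_R$, and $\mu$ is a cone-volume measure by \eqref{linear}.

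If $\mu$ is discrete, then in both cases the solution is a limit of polytopes whose normals belong to a fixed finite set. It is therefore a polytope.
\end{proof}

\section{Existence of a polytope with the origin in its interior}

In this section we prove Theorem~\ref{interior}. The idea is that a low sublevel set of $F$ contains a copy of $\Delta(\mu)$, and that in the absence of a solution the flow contracts this copy. A flow was combined with a topological argument in a similar spirit by Guang, Li and Wang \cite{GLW}, for the $L_p$ Minkowski problem with $p<-n$.

Let $\mu=\sum_{i=1}^N\gamma_i\delta_{u_i}$ have mass $n$ and support in no closed hemisphere. We use the notation of Section~\ref{secflow} with $\nu=\mu$ and $C=\R^n$. For $I\subset\{1,\dots,N\}$, let $\xi_I=\lin\{u_i:i\in I\}$.

\begin{lemma}\label{closed}
Suppose every essential subspace of excess zero splits $\mu$. If $\bV_{P(h^j)}\to\mu$ for some sequence $h^j\in(0,\infty)^N$, then $\mu=\bV_{P(h)}$ for some $h\in(0,\infty)^N$.
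\end{lemma}

\begin{proof}
We use induction on $n\geq 1$. If $\xi$ splits $\mu$, with complement $\xi^\perp$, then each $P(h^j)$ is the sum of a polytope in $\xi$ and a polytope in $\xi^\perp$. By \eqref{product}, the induction hypothesis applies to both restrictions of $\mu$ and gives the claim. So we assume that no essential subspace has excess zero.

After dilating and passing to a subsequence, we have $\min_ih_i^j=1$ and $h_i^j\to h_i\in[1,\infty]$. Let $I=\{i:h_i<\infty\}$. If $I$ contains all indices, we are done. Suppose that it does not.

The relation $\sum_iv_i(h^j)u_i/h_i^j=o$ gives $\sum_{i\in I}\gamma_iu_i/h_i=o$ in the limit. Hence $\xi=\xi_I$ is the positive hull of $\{u_i:i\in I\}$. The polytopes
$$
Q_j=\{x\in\xi:\ x\cdot u_i\le h_i^j\text{ for }i\in I\}
$$
are thus uniformly bounded, and $Q_j$ contains the projection of $P(h^j)$ to $\xi$. If $u_i\in\xi$ for some $i\notin I$, then $v_i(h^j)=0$ for large $j$, which contradicts $\gamma_i>0$. So $I=\{i:u_i\in\xi\}$, and $\xi$ is proper and essential.

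There are $\varepsilon_j\to0$ with $|x\cdot u_i|\le\varepsilon_jh_i^j$ for $x\in Q_j$ and $i\notin I$. Let $L_j=P(h^j)\cap\xi^\perp$. For every $x\in Q_j$, we then have
$$
(1-\varepsilon_j)L_j\subset\{y\in\xi^\perp:\ x+y\in P(h^j)\}\subset(1+\varepsilon_j)L_j .
$$
By Fubini's theorem, $v_i(h^j)=(1+o(1))\bV_{Q_j}(\{u_i\})$ for $i\in I$. Summing over $I$ and letting $j\to\infty$, we get $\mu(\xi)=\dim\xi$, a contradiction.
\end{proof}

For $\emptyset\ne I\subsetneq\{1,\dots,N\}$, define
$$
g_I(h)=\Big(\min_{i\notin I}\log h_i-\max_{i\in I}\log h_i\Big)_+ .
$$
For each $h$, the sets $I$ with $g_I(h)>0$ form a chain. The next lemma is a quantitative form of the argument in \cite[Section 4]{BHZ}.

\begin{lemma}\label{gaps}
There is a constant $c_0>0$, depending only on $\mu$, such that the following hold for all centered $h$.
\begin{enumerate}
\item[(i)] If $g_I(h)>c_0$, then $\pos\{u_i:i\in I\}=\xi_I$.
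\item[(ii)] $F(h)\ge-c_0-\sum_Ig_I(h)\ex(\xi_I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the positive hull is not $\xi_I$, fix a unit vector $x\in\xi_I$ with $x\cdot u_i\ge0$ for $i\in I$, and fix $l\in I$ with $x\cdot u_l>0$. From $\beta(h)\cdot x=0$ we get $\gamma_l\,x\cdot u_l/h_l\le n/\min_{i\notin I}h_i$. This bounds $g_I(h)$.

(ii) For $x\in P(h)$ we have $\sum_i\gamma_i(1-x\cdot u_i/h_i)=n$, and all terms are non-negative. Hence $w_{P(h)}(u_i)\le nh_i/\gamma_i$. Number the normals so that $h_1\le\dots\le h_N$, and put $I_l=\{1,\dots,l\}$. Let $J$ be the set of indices $l$ with $u_l\notin\xi_{I_{l-1}}$. The vectors $u_l$, $l\in J$, form a basis, so $V(P(h))\le c\prod_{l\in J}h_l$. Summation by parts gives
$$
F(h)\ge-\log c-\sum_{l=1}^{N-1}\Big(\sum_{i\le l}\gamma_i-\dim\xi_{I_l}\Big)\log\frac{h_{l+1}}{h_l}.
$$
The bracket is at most $\ex(\xi_{I_l})$, the last logarithm equals $g_{I_l}(h)$, and all other $g_I(h)$ vanish.
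\end{proof}

We write a point of $\Delta=\Delta(\mu)$ as $q=(q_\xi)$ in barycentric coordinates. For $L\ge0$, define $b=b(L,q)$ by
$$
b_i=\exp\Big(-L\sum_{\xi\ni u_i}q_\xi\Big),
$$
and let $b^*=b^*(L,q)$ be the centered vector \eqref{star}. It is continuous in $(L,q)$, and $b^*(0,q)$ does not depend on $q$.

\begin{lemma}\label{test}
There is a constant $c_1$, depending only on $\mu$, such that for all $L\geq0$ and $q\in\Delta$,
$$
\max_i|\log b_i^*-\log b_i|\le c_1\qquad\text{and}\qquad F(b^*)\le c_1-L\sum_\xi q_\xi\ex(\xi).
$$
\end{lemma}

\begin{proof}
Given $i$, let $\zeta$ be the smallest member of the chain $\{\xi:q_\xi>0\}\cup\{\R^n\}$ that contains $u_i$. Then $-u_i$ is a non-negative combination of the vectors $u_l\in\zeta$, with coefficients bounded in terms of $\mu$. For these vectors $b_l\le b_i$. Since $x(b)\in P(b)$, it follows that $b_i^*\le cb_i$. The maximality of $x(b)$ gives $\sum\gamma_i\log(b_i^*/b_i)\ge0$, so the ratios $b_i^*/b_i$ are also bounded away from $0$.

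Let $\Pi_\xi$ be the orthogonal projection to $\xi$, and let $A=\exp(-L\sum q_\xi\Pi_\xi)$. The projections that occur commute, so $|Au_i|\le b_i$ for all $i$. Thus $AB^n\subset P(b)$, and
$$
\log V(P(b^*))\ge\log V(B^n)-L\sum_\xi q_\xi\dim\xi .
$$
Since $\sum\gamma_i\log b_i=-L\sum q_\xi\mu(\xi)$, the second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interior}]
Suppose that there is no solution. By Lemma~\ref{closed} and \eqref{decay}, there is $c>0$ such that
\begin{equation}\label{rate}
dF/dt\le-c\qquad\text{along all trajectories.}
\end{equation}
Let $c_2=\max\{c_0,2c_1\}$, where $c_1=0$ if $\Delta$ is empty. Let $Z$ be the set of centered $h$ with $F(h)<-c_0-Nnc_2$. The flow maps $Z$ into itself. By \eqref{rate}, it carries every compact set of centered vectors into $Z$ in finite time. In particular, $Z\ne\emptyset$.

Let $h\in Z$. By Lemma~\ref{gaps}(ii), there is a set $I$ with $\ex(\xi_I)>0$ and $g_I(h)>c_2$. By Lemma~\ref{gaps}(i), the subspaces $\xi_I$ of all such sets are vertices of $\Delta$, and they form a chain. Give each vertex $\xi$ the weight
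$$
\sum_{I:\ \xi_I=\xi}(g_I(h)-c_2)_+ ,
$$
and normalize the weights to have sum $1$. This defines a continuous map $\pi:Z\to\Delta$. Hence $\Delta\ne\emptyset$.

By Lemma~\ref{test}, we can fix $L$ so large that $\iota(q)=b^*(L,q)$ maps $\Delta$ into $Z$. If $g_I(\iota(q))>c_2$, then $g_I(b(L,q))>0$ by the same lemma. In that case $I=\{i:u_i\in\xi\}$ for some $\xi$ with $q_\xi>0$, and $\xi_I=\xi$. So $\pi(\iota(q))$ lies in the smallest simplex containing $q$. It follows that $\pi\circ\iota$ is homotopic to the identity of $\Delta$.

Let $\phi_t$ denote the flow, and choose $T$ such that $\phi_T$ maps the compact set $b^*([0,L]\times\Delta)$ into $Z$. Within $Z$, the map $\iota$ is homotopic to $\phi_T\circ\iota$. The latter is homotopic to a constant through the maps $\phi_T\circ b^*(s,\cdot)$, $0\le s\le L$. Hence the identity of $\Delta$ is homotopic to a constant, contrary to the hypothesis.
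\end{proof}

\section{Necessary conditions and the limits of the results}\label{secsharp}

We first prove an inequality for positively dependent normals. The bound at the centroid on which it rests is a case of the affine subspace concentration inequality \cite{FHK,EF}; we include its short proof.

\begin{lemma}\label{circuit}
If $K$ is a convex body containing the origin, and $o$ is a convex combination of $u_1,\dots,u_k\in S^{n-1}$, then
$$
\min_iV_K(\{u_i\})\le\frac{V(K)}{n+1}.
$$
\end{lemma}

\begin{proof}
Choose $i$ with $c_K\cdot u_i\le0$. We may assume that the face of $K$ with normal $u_i$ has area $S>0$. Let $f(t)$ be the area of the parallel section of $K$ at depth $t$. A pyramid with the same base and volume has height $H=nV(K)/S$ and section areas $f_0(t)=S(1-t/H)_+^{n-1}$. Since $f^{1/(n-1)}$ is concave on its support, $f-f_0$ changes sign at most once, from positive to negative. So the centroid of $K$ is no deeper than that of the pyramid, and
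$$
h_K(u_i)\le h_K(u_i)-c_K\cdot u_i\le H/(n+1).
$$
Multiplying by $S/n$ gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If a measure with support $\Omega$ has an essential subspace, then by Carath\'eodory's theorem $o$ is a convex combination of at most $n$ points of $\Omega$. So the condition is sufficient by Theorem~\ref{main}. Conversely, let $o$ be a convex combination of $k\le n$ points of $\Omega$. Some probability measure with support $\Omega$ gives each of them mass greater than $1/(n+1)$. By Lemma~\ref{circuit}, it is not a cone-volume measure.
\end{proof}

We next recall two facts from \cite[Section 6]{BHZ}. Let $o$ be interior to $K$, let $\alpha_\pm=V_K(\{\pm u\})>0$, and define $r>0$ by $r^{n-1}=S_K(\{-u\})/S_K(\{u\})$. Then
\begin{equation}\label{antipodal}
\alpha_+\alpha_-\le\frac{V(K)^2}{4n^2},
\end{equation}
and
\begin{equation}\label{frustum}
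V(K)\ge\varphi(r):=\alpha_+\sum_{i=0}^{n-1}r^i+\alpha_-\sum_{i=0}^{n-1}r^{-i}.
\end{equation}
Equality holds in \eqref{frustum} if and only if the faces with normals $\pm u$ are homothetic and $K$ is their convex hull. These statements are Corollary 6.4 and formula (6.4) there.

In low dimensions, Theorem~\ref{interior} has the following converse.

\begin{theorem}
Let $n\in\{2,3\}$, and let $\mu$ be a discrete measure of mass $n$ with support in no closed hemisphere and with no essential subspace of excess zero. If $\Delta(\mu)$ is contractible, then there is a measure $\mu'$ with the same properties, the same support and $\Delta(\mu')=\Delta(\mu)$, which is not the cone-volume measure of a polytope with the origin in its interior.
\end{theorem}

\begin{proof}
If a line $\R u$ is a vertex of $\Delta(\mu)$, divide its mass equally between $u$ and $-u$. No subspace changes its mass, and the new measure violates \eqref{antipodal}.

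Otherwise $n=3$, and $\Delta(\mu)$ consists of a single plane $\xi$. The set $\xi\cap\supp\mu$ does not lie in two lines, since both would be essential and one would have positive excess. A minimal subset with positive hull $\xi$ is either a triple or of the form $\{\pm u,\pm u'\}$. In the second case, a point of $\xi\cap\supp\mu$ on a third line positively spans $\xi$ together with two of these four. So in either case $\xi$ is the positive hull of three points of the support.

Give each of the three points mass $\frac45$. Spread the remaining mass $\frac35$ over the rest of the support, placing less than $\frac1{10}$ in $\xi$. Then every line has mass less than $1$, the plane $\xi$ has mass greater than $2$, and every other plane has mass at most $\frac75$. Since $\frac45>\frac34$, this measure violates Lemma~\ref{circuit}.
\end{proof}

The masses of subspaces, and which subspaces are essential, are determined by the weights $\gamma_i$ and the signs of the determinants $\det(u_{i_1},\dots,u_{i_n})$. Our last example shows that for $n\ge3$ no condition on these data is both necessary and sufficient for the conclusion of Theorem~\ref{interior}. It uses the extremal role of truncated cones, studied in \cite{BHe}.

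\begin{example}
Let $n\ge3$. For $0<s<1$, put
$$
Q_s=\Big\{y\in[-1,1]^{n-1}:\ \sum_iy_i\le n-1-s\Big\},\qquad P_s=\{(ty,t):\ y\in Q_s,\ 1\le t\le2\}.
$$
Up to positive factors, the normals of $P_s$ are $\pm e_n$, the vectors $\pm e_i-e_n$ for $i<n$, and
$$
z_s=e_1+\dots+e_{n-1}-(n-1-s)e_n .
$$
Their determinants are affine in $s$, so their signs are constant on some interval $(0,s_0]$.

For $u=e_n$, the polytope $P_s$ has $r=\frac12$. As the origin moves through the interior of $P_{s_0}$, the ratio $\alpha_-/\alpha_+$ takes all positive values. Translate $P_{s_0}$ so that the origin is interior and $\varphi'(\frac12)=0$. Since $\varphi$ is strictly convex, $\frac12$ is its only minimum point, and $\varphi(\frac12)=V(P_{s_0})$. Let $\mu_s$ place the cone volumes of this translate on the corresponding unit normals of $P_s$. All the measures $\mu_s$, $0<s\le s_0$, have the same weights and signs, and $\mu_{s_0}$ is the cone-volume measure of a polytope with the origin in its interior.

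Suppose that $\mu_s=V_P$ with the origin interior to $P$. Then $V(P)=\min\varphi$, so $P$ has $r=\frac12$ and gives equality in \eqref{frustum}. Thus $P$ is a truncated cone with the same normals and the same ratio $r$ as $P_s$, and is therefore homothetic to $P_s$. The facet of $P_s$ with normal $z_s$ has area $O(s^{n-2})$. Hence the cone over this facet with any apex in $P_s$ has volume $O(s^{n-2})V(P_s)$. But the weight of this normal in $\mu_s$ is positive and independent of $s$. So no such $P$ exists when $s$ is small.
\end{example}

\end{document}
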